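\documentclass{amsart}

\usepackage{amssymb,amsthm,amsmath}
\usepackage[colorlinks=true,linktoc=page]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}{Corollary}
\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\newtheorem{rem}{Remark}
\newtheorem{note}{Note}
\numberwithin{equation}{section}

\newcommand{\A}{\mathcal{A}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\past}{\mathcal{P}}
\newcommand{\ball}{\mathrm{R}}
\newcommand{\dist}{\mathrm{dist}}
\newcommand{\supp}{\mathrm{supp}}
\newcommand{\poly}{\mathrm{poly}}

\title[Spatial mixing and pressure, one site at a time]{Topological strong spatial mixing\\and pressure approximation, one site at a time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Brice\~no proved that exponential strong spatial mixing (SSM), together with a combinatorial condition called topological strong spatial mixing (TSSM), gives an efficient approximation algorithm for the pressure of a nearest-neighbour interaction on $\Z^d$. He also proved that on $\Z^2$, SSM at a high exponential rate forces TSSM. We give short, self-contained proofs of stronger statements. A greedy choice of letters shows that SSM at any rate implies TSSM, in every dimension. A recursion on spheres of fixed radius then approximates the pressure to within $\epsilon$ in time $\poly(1/\epsilon)$, again in every dimension, assuming only exponential SSM.
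\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

This note has two aims. One is to show directly that decay of correlations in a lattice system allows its configurations to be glued together, whatever the hard constraints are. The other is to approximate the topological pressure of such a system with as little machinery as possible.

The decay of correlations in question is \emph{strong spatial mixing (SSM)}. Gamarnik and Katz \cite{GK} showed that, given SSM and a safe symbol, the pressure can be read off from a single conditional probability. Marcus and Pavlov \cite{MP} relaxed the safe symbol to single-site fillability, and Brice\~no \cite{B} relaxed it further to the \emph{topological strong spatial mixing property (TSSM)}. His main result \cite[Proposition 8.4]{B} says that TSSM and exponential SSM allow one to compute the pressure to within $\epsilon$ in time $e^{O((\log(1/\epsilon))^{d-1})}$. It rests on a representation theorem \cite[Theorem 7.1]{B}. In the other direction, \cite[Theorem 5.2]{B} shows that TSSM is necessary when $d=2$ and the rate of SSM is $Ce^{-\alpha n}$ with $\alpha>4\log|\A|$, where $\A$ is the alphabet. Whether SSM always implies even strong irreducibility is left open there. The relation between the two properties is studied further in \cite{BP,BBDL}.

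We prove all three results, two of them in a stronger form:
\begin{enumerate}
\item SSM implies TSSM, for every rate and every $d$ (Theorem \ref{tssm});
\item the pressure representation holds under the hypotheses of \cite{B} (Theorem \ref{rep}), and therefore under SSM alone (Corollary \ref{repssm});
\item exponential SSM alone gives an algorithm with running time $\poly(1/\epsilon)$, for every $d$ (Theorem \ref{alg}).
\end{enumerate}

The simplification comes from treating one site at a time. The necessity proof in \cite{B} selects a likely configuration on a whole sphere. Its probability may be as small as $|\A|^{-4n}$, which is what restricts the rate and the dimension. TSSM is then reached through a lower bound on conditional probabilities and a reduction to singletons. We select one likely letter at a time, so the rate only has to fall below $1/|\A|$, and TSSM comes out directly. Similarly, the algorithm in \cite{B} optimizes over all boundary conditions of a growing region, which requires transfer matrices and a separate algorithm for global admissibility. Ours iterates one identity, \eqref{sphere}, at a fixed radius. Its error halves at each level and it only ever visits admissible configurations, so neither tool is needed.

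Several ideas are borrowed. Revealing a sphere site by site, with a recursive call at each site, is the scheme of the perfect sampler of Anand and Jerrum \cite{AJ}, and our condition on the radius is essentially theirs. That sampler was derandomized in \cite[Appendix B]{FGWWY} through tail bounds on its running time. A deterministic recursion for permissive spin systems, based on linear programming, appears in \cite{CFGZZ}. Our recursion computes the output law of a truncated Anand--Jerrum sampler, and TSSM is what makes it work for arbitrary hard constraints. The passage from single sites to sets in \cite[Lemma 2.3]{MP2} is in the same spirit as our greedy step. The proof of (2) follows the outline of \cite{MP} and \cite{B2}, and its only economy is that the growth rate of partition functions is never used. As far as we know, (1) is new, as is (3) for general hard constraints.

Sections \ref{prelim} and \ref{mixing} contain the definitions and the two textbook facts that we quote. Section \ref{sectssm} derives two consequences of TSSM. Sections \ref{connections}, \ref{secrep} and \ref{secalg} prove (1), (2) and (3), respectively.

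\section{Definitions and preliminaries}
\label{prelim}

Fix $d\geq1$ and a finite alphabet $\A$. Distances in $\Z^d$ are taken in the $\ell^1$ norm. We write $\partial W$ for the set of sites at distance $1$ from $W$, and put $\ball_n(p):=\{q:\|q-p\|\leq n\}$ and $\ball_n:=\ball_n(0)$. The shift acts on $\A^{\Z^d}$ by $(\sigma_px)(q)=x(p+q)$.

A \emph{configuration} is a map $s:S\to\A$, where the \emph{shape} $S\subseteq\Z^d$ may be empty. Its restriction to $S\cap T$ is $s(T)$. If $u$ and $v$ agree wherever both are defined, $uv$ is their union.

Throughout, $\mu$ is a shift-invariant probability measure on $\A^{\Z^d}$ and $X:=\supp(\mu)$. A configuration is \emph{admissible} if it extends to a point of $X$. A finite configuration $s$ is admissible if and only if its cylinder has measure $\mu(s)>0$. By compactness, an infinite one is admissible if and only if all its finite restrictions are. For a finite admissible $s$ and a site $p$ outside its shape, $\mu_p(\cdot\mid s)$ is the conditional law of the letter at $p$.

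\subsection{Markov random fields}

\begin{defn}
The measure $\mu$ is a \emph{Markov random field (MRF)} if $\mu(w\mid t)=\mu(w\mid t(\partial W))$ whenever $W$ is finite, $w\in\A^W$, and $t$ is an admissible configuration on a finite set $T$ with $\partial W\subseteq T\subseteq W^c$.
\end{defn}

We use this property in two ways. First, for finite $W$,
\begin{equation}
\label{glue}
x,y\in X \text{ and } x(\partial W)=y(\partial W)\quad\Longrightarrow\quad x(W)y(W^c)\in X,
\end{equation}
because $\mu(x(W)y(T))=\mu(x(W)\mid x(\partial W))\,\mu(y(T))>0$ for every $T$ as above.

Second, let $s$ be admissible with finite shape $S$, let $p\notin S$, and let $r\geq1$. Conditioning on the free part $\Gamma:=\{q\notin S:\|q-p\|=r\}$ of the sphere around $p$ gives
\begin{equation}
\label{sphere}
\mu_p(a\mid s)=\sum_\gamma\mu(\gamma\mid s)\,\mu_p(a\mid s\gamma),
\end{equation}
where $\gamma$ runs over the configurations on $\Gamma$ with $s\gamma$ admissible. By the Markov property,
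\begin{equation}
\label{local}
\mu_p(a\mid s\gamma)=\mu_p\bigl(a\mid(s\gamma)(\partial W)\bigr),\qquad\text{where } W:=\ball_{r-1}(p)\setminus S.
\end{equation}
We call the numbers \eqref{local} the \emph{local probabilities of radius $r$}. They depend on $s\gamma$ only through its restriction to $\ball_r(p)$. By shift-invariance, there are finitely many of them for each $r$.

\subsection{Gibbs measures and pressure}

A \emph{nearest-neighbour (n.n.) interaction} $\Phi$ is a shift-invariant function with values in $\R$ on configurations on sites, and in $\R\cup\{\infty\}$ on configurations on edges. Let $\mathsf{X}(\Phi)$ be the set of points in which every edge has a finite value, and on this set define
\[
A_\Phi(x):=-\Phi(x(0))-\sum_{i=1}^d\Phi(x(\{0,e_i\})).
\]
The \emph{pressure} $P(\Phi)$ is the maximum of $h(\lambda)+\int A_\Phi\,d\lambda$ over the shift-invariant probability measures $\lambda$ on $\mathsf{X}(\Phi)$, where $h$ denotes entropy. A maximizer is an \emph{equilibrium state} for $\Phi$. A sequence of finite sets $S_n$ is \emph{van Hove} if $|S_n|\to\infty$ and $|S_n\triangle(p+S_n)|=o(|S_n|)$ for every $p$.

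We quote two standard facts \cite[Chapters 3 and 4]{R}.
\begin{itemize}
\item[(F1)] For every van Hove sequence, $-|S_n|^{-1}\int\log\mu(x(S_n))\,d\mu(x)\to h(\mu)$.
\item[(F2)] (Lanford--Ruelle.) An equilibrium state $\mu$ for $\Phi$ is a Gibbs measure. That is, it is an MRF, and for finite $W$, $w\in\A^W$ and admissible $\delta\in\A^{\partial W}$,
\[
\mu(w\mid\delta)=e^{-H_W(w\delta)}/Z_W(\delta).
\]
Here $H_W$ is the sum of $\Phi$ over the sites of $W$ and the edges meeting $W$, and $Z_W(\delta)>0$ is the normalizing constant.
\end{itemize}

\section{Mixing properties}
\label{mixing}

Let $f(n)\geq0$ be a function that tends to $0$.

\begin{defn}
An MRF $\mu$ satisfies \emph{SSM with rate $f$} if
\[
|\mu_p(a\mid\delta)-\mu_p(a\mid\delta')|\leq f(n)
\]
whenever $W$ is finite, $p\in W$, $a\in\A$, and $\delta,\delta'\in\A^{\partial W}$ are admissible, with their nearest disagreement at distance $n$ from $p$. If $f(n)=Ce^{-\alpha n}$ with $C,\alpha>0$, we speak of \emph{exponential SSM}.
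\end{defn}

This is the single-site case of the definition in \cite{B}, so our hypothesis is implied by the one used there.

\begin{lem}
\label{pin}
Let $\mu$ satisfy SSM with rate $f$, and let $r\geq1$. Let $s,s'$ be finite admissible configurations, not defined at $p$, with $s(\ball_{r-1}(p))=s'(\ball_{r-1}(p))$ (the same sites and the same letters). Then $|\mu_p(a\mid s)-\mu_p(a\mid s')|\leq f(r)$ for every letter $a$.
\end{lem}

\begin{proof}
By \eqref{sphere} and \eqref{local}, both probabilities are averages of numbers $\mu_p(a\mid\delta)$ with $\delta\in\A^{\partial W}$, for the same set $W$. Any two of the boundary conditions that occur can differ only at distance exactly $r$ from $p$. So any two of these numbers are within $f(r)$ of each other.
\end{proof}

\section{Topological strong spatial mixing}
\label{sectssm}

\begin{defn}[\cite{B}]
$X$ satisfies \emph{TSSM with gap $g\geq1$} if, for all finite configurations $u,s,v$ with shapes $U,S,V$ such that $\dist(U,V)\geq g$,
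\[
us\text{ and }sv\text{ admissible}\quad\Longrightarrow\quad usv\text{ admissible}.
\]
\end{defn}

By compactness, the same then holds for infinite shapes. The case $S=\emptyset$ is called \emph{strong irreducibility}.

We need two consequences of TSSM, which correspond to Propositions 4.4 and 4.9 of \cite{B}. The second is proved as for permissive systems in \cite[Section 2]{CFGZZ}.

\begin{prop}
\label{periodic}
If $X$ satisfies TSSM with gap $g$, then it contains a point fixed by $g\Z^d$.
\end{prop}

\begin{proof}
We fill the cosets of $g\Z^d$ one by one, keeping the current configuration $s$ admissible and constant on each filled coset. Some letter $a$ can be admissibly added to $s$ at some site of the next coset. Since $s$ is periodic, $a$ can be added at any single site of that coset. These sites are at mutual distance at least $g$. By TSSM and induction, $a$ can be added at finitely many of them simultaneously, and by compactness at all of them.
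\end{proof}

\begin{prop}
\label{lower}
Let $\mu$ be an MRF whose support satisfies TSSM with gap $g$, and let $c$ be the smallest positive local probability of radius $g$. Then $\mu_p(a\mid s)\geq c$ whenever $\mu_p(a\mid s)>0$.
\end{prop}

\begin{proof}
Use \eqref{sphere} with $r=g$. By TSSM with $U=\{p\}$ and $V=\Gamma$, every factor $\mu_p(a\mid s\gamma)$ is positive, hence at least $c$.
\end{proof}

\section{Connections between mixing properties}
\label{connections}

\begin{thm}
\label{tssm}
If an MRF $\mu$ on $\Z^d$ satisfies SSM with rate $f$, then its support satisfies TSSM. More precisely, if $r\geq1$ and $f(r)<1/|\A|$, then $2r$ is a gap.
\end{thm}

\begin{proof}
Let $us$ and $sv$ be admissible, with $U\neq\emptyset$ and $\dist(U,V)\geq2r$. Put $W:=\{p:\dist(p,U)<r\}$. Then $W$ contains $U$ and misses $V$, and every site of $\partial W$ is at distance at least $r$ from both $U$ and $V$.

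Suppose that some $p\in\partial W$ is not in the shape of $s$. Choose a letter $a$ with $\mu_p(a\mid us)\geq1/|\A|$. The configurations $us$ and $sv$ have the same restriction to $\ball_{r-1}(p)$, so Lemma \ref{pin} gives
\[
\mu_p(a\mid sv)\geq1/|\A|-f(r)>0.
\]
Hence we can add the letter $a$ at $p$ to $s$, and both $us$ and $sv$ remain admissible.

After finitely many such steps, the shape of $s$ contains $\partial W$. Extend $us$ to $x\in X$ and $sv$ to $y\in X$. These points agree on $\partial W$, so $x(W)y(W^c)\in X$ by \eqref{glue}. This point extends $usv$.
\end{proof}

\begin{rem}
Theorem \ref{tssm} contains \cite[Theorem 5.2]{B}. It also answers the question left open after that theorem: SSM always implies strong irreducibility.
\end{rem}

\section{Pressure representation}
\label{secrep}

Let $\past$ be the set of sites that precede $0$ in the lexicographic order. For $x\in X$ and finite $S\subseteq\past$, define
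\[
\pi_S(x):=\mu_0(x(0)\mid x(S)),\qquad\pi(x):=\lim_{n\to\infty}\pi_{\past\cap\ball_n}(x),\qquad I_\mu(x):=-\log\pi(x),
\]
the last two wherever the limit exists.

We say that $X$ satisfies the \emph{D-condition} if there are finite sets $S_n\subseteq T_n$, with $(S_n)$ van Hove and $|T_n|/|S_n|\to1$, such that an admissible configuration on $S_n$ and a finite admissible configuration outside $T_n$ always have an admissible union.

\begin{thm}[{\cite[Theorem 7.1]{B}}]
\label{rep}
Let $\mu$ be an equilibrium state for a n.n. interaction $\Phi$, and let $\nu$ be a shift-invariant probability measure on $X$. Assume that:
\begin{itemize}
\item[(A1)] $X$ satisfies the D-condition;
\item[(A2)] as $m\to\infty$, $\pi_S(x)\to\pi(x)$ uniformly over $x\in\supp(\nu)$ and finite $S$ with $\past\cap\ball_m\subseteq S\subseteq\past$;
\item[(A3)] $\pi_S(x)$ is bounded away from $0$ over $x\in\supp(\nu)$ and finite $S\subseteq\past$.
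\end{itemize}
Then $P(\Phi)=\int(I_\mu+A_\Phi)\,d\nu$.
\end{thm}

\begin{proof}
For $x\in X$, (F2) gives
\[
\mu(x(S_n))=\sum_\delta\frac{\mu(\delta)}{Z_{T_n}(\delta)}\sum_w e^{-H_{T_n}(x(S_n)w\delta)}.
\]
Here $\delta$ runs over the admissible configurations on $\partial T_n$, and $w$ over the configurations on $T_n\setminus S_n$ for which the exponent is finite. The inner sum has at least one term by (A1), and at most $|\A|^{|T_n\setminus S_n|}$ terms. Each exponent differs from $\sum_{p\in S_n}A_\Phi(\sigma_px)$ only by bounded contributions from the $o(|S_n|)$ sites and edges that meet $T_n\setminus S_n$ or $\partial S_n$. Therefore, uniformly in $x\in X$,
\[
-\log\mu(x(S_n))+\sum_{p\in S_n}A_\Phi(\sigma_px)=K_n+o(|S_n|),
\]
where $K_n:=-\log\sum_\delta\mu(\delta)/Z_{T_n}(\delta)$ does not depend on $x$.

Integrating against $\mu$ and using (F1), we get $K_n/|S_n|\to h(\mu)+\int A_\Phi\,d\mu=P(\Phi)$. Integrating against $\nu$, we then get
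\begin{equation}
\label{limit}
-\frac{1}{|S_n|}\int\log\mu(x(S_n))\,d\nu(x)\longrightarrow P(\Phi)-\int A_\Phi\,d\nu.
\end{equation}
By the chain rule in lexicographic order and shift-invariance, the left side is the average over $p\in S_n$ of $-\int\log\pi_{(S_n-p)\cap\past}\,d\nu$. These terms are bounded by (A3). Given $\epsilon>0$, (A2) and (A3) provide an $m$ such that the term is within $\epsilon$ of $\int I_\mu\,d\nu$ whenever $\ball_m(p)\subseteq S_n$. This inclusion holds for all but $o(|S_n|)$ sites $p\in S_n$. So the left side of \eqref{limit} tends to $\int I_\mu\,d\nu$.
\end{proof}

\begin{cor}
\label{repssm}
If an equilibrium state $\mu$ for $\Phi$ satisfies SSM, then $\pi$ is defined on all of $X$, and $P(\Phi)=\int(I_\mu+A_\Phi)\,d\nu$ for every shift-invariant probability measure $\nu$ on $X$.
\end{cor}

\begin{proof}
By Theorem \ref{tssm}, $X$ satisfies TSSM with some gap $g$. This gives (A1) with $S_n=[-n,n]^d$ and $T_n=[-n-g,n+g]^d$, and it gives (A3) by Proposition \ref{lower}. By Lemma \ref{pin}, $|\pi_S-\pi_{S'}|\leq f(m+1)$ on $X$ whenever $S$ and $S'$ contain $\past\cap\ball_m$. This gives the existence of $\pi$ and (A2).
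\end{proof}

\section{Algorithmic implications}
\label{secalg}

Let $\mu$ be an equilibrium state for $\Phi$ that satisfies exponential SSM. The interaction is fixed, and we assume that its finite values are available to $m$ digits in time $\poly(m)$. The number $N$ of sites at distance $r$ from $0$ grows polynomially in $r$, so we can fix $r\geq1$ with
\begin{equation}
\label{radius}
|\A|\,N f(r)\leq1.
\end{equation}
Since $N\geq2$, Theorem \ref{tssm} shows that $X$ satisfies TSSM with gap $g:=2r$. The algorithm uses the following finite data: the list of admissible configurations with shape in $\ball_g$, the local probabilities of radius $r$ (which are explicit by (F2)), the constant $c$ of Proposition \ref{lower}, and a periodic point $z$ from Proposition \ref{periodic}.

For every finite admissible $s$ and every $p$ outside its shape, we define probability vectors $\mu^k_p(\cdot\mid s)$ on $\A$, for $k\geq0$. They will charge only letters that can be admissibly added to $s$ at $p$.
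\begin{enumerate}
\item Let $\mu^0_p(\cdot\mid s)$ be the point mass at the first letter that can be admissibly added to $s(\ball_g(p))$ at $p$. This letter is found in the list, and by TSSM it can also be added to $s$.
\item Let $p_1,\dots,p_m$ be the sites of the set $\Gamma$ in \eqref{sphere}, in lexicographic order. Replace $\mu(\gamma\mid s)$ in \eqref{sphere} by its chain rule estimate:
\begin{equation}
\label{rec}
\mu^{k+1}_p(a\mid s):=\sum_\gamma\Bigl(\prod_{i=1}^m\mu^k_{p_i}\bigl(\gamma(p_i)\mid s\,\gamma(\{p_1,\dots,p_{i-1}\})\bigr)\Bigr)\,\mu_p(a\mid s\gamma).
\end{equation}
\end{enumerate}

The product in \eqref{rec} is evaluated from left to right, and $\gamma$ is discarded as soon as a factor vanishes. By induction, only admissible configurations are ever visited, the products form a probability distribution on the $\gamma$ with $s\gamma$ admissible, and $\mu^{k+1}_p(\cdot\mid s)$ again charges only letters that can be added to $s$. Also by induction, $\mu^k_p(\cdot\mid s)$ depends only on the restriction of $s$ to $\ball_{(k+2)r}(p)$.

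\begin{lem}
\label{contract}
For all $s$, $p$ and $k$, the total variation distance between $\mu^k_p(\cdot\mid s)$ and $\mu_p(\cdot\mid s)$ is at most $2^{-k}$.
\end{lem}

\begin{proof}
This is trivial for $k=0$, so assume it for $k$. Draw $\gamma$ from the distribution in \eqref{rec} and $\gamma'$ from $\mu(\cdot\mid s)$, site by site, coupling the two letters optimally for as long as the draws agree. There are at most $N$ sites, so $\mathbb{P}(\gamma\neq\gamma')\leq N2^{-k}$. By \eqref{sphere}, \eqref{rec} and Lemma \ref{pin},
\[
\bigl|\mu^{k+1}_p(a\mid s)-\mu_p(a\mid s)\bigr|=\bigl|\mathbb{E}\bigl[\mu_p(a\mid s\gamma)-\mu_p(a\mid s\gamma')\bigr]\bigr|\leq f(r)N2^{-k}.
\]
Summing over $a$, dividing by $2$ and using \eqref{radius} gives the bound $2^{-k-1}$.
\end{proof}

\begin{thm}
\label{alg}
Let $\Phi$ be a n.n. interaction on $\Z^d$ with an equilibrium state that satisfies exponential SSM. Then $P(\Phi)$ can be computed to within $\epsilon$ in time $\poly(1/\epsilon)$.
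\end{thm}

\begin{proof}
Corollary \ref{repssm}, with $\nu$ uniform on the orbit of $z$, gives
\[
P(\Phi)=\frac{1}{g^d}\sum_{p\in[1,g]^d}\bigl(A_\Phi(\sigma_pz)-\log\pi(\sigma_pz)\bigr).
\]
For each of the points $x=\sigma_pz$, compute $t:=\mu^k_0(x(0)\mid x(\past\cap\ball_n))$ with $n=(k+2)r$. This number does not change when $n$ is increased, so Lemma \ref{contract} gives $|t-\pi(x)|\leq2^{-k}$. Moreover, $\pi(x)\geq c$ by Proposition \ref{lower}. For $\epsilon\leq1$ and $k:=\lceil\log_2(4/(c\epsilon))\rceil$, it follows that $|\log t-\log\pi(x)|\leq\epsilon/2$.

Each use of \eqref{rec} makes at most $b:=N|\A|^N$ recursive calls and a bounded number of arithmetic operations, and all configurations involved have size $\poly(k)$. The total cost is $b^k\poly(k)=\poly(1/\epsilon)$. Finally, the unfolded recursion is a formula of size $\poly(1/\epsilon)$ that only adds and multiplies nonnegative numbers. Floating-point arithmetic with $O(\log(1/\epsilon))$ digits therefore keeps the rounding error in $P(\Phi)$ below $\epsilon/2$.
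\end{proof}

\begin{note}
For $d=2$, this is the running time in \cite[Proposition 8.4]{B}, and for $d\geq3$ it is smaller. For $d=1$ there is a closed formula: $P(\Phi)$ is the logarithm of the spectral radius of the matrix $(e^{-\Phi(a)-\Phi(aa')})_{a,a'\in\A}$.
\end{note}

\begin{rem}
As in \cite{B}, the gap and the constants $C,\alpha$ need not be known in advance, provided that $X$ is given by a finite list of forbidden configurations. Admissibility is then decidable, by running two searches in parallel. An inadmissible configuration has no extension to some finite ball that avoids the list. An admissible one extends, by Proposition \ref{periodic} and strong irreducibility, to a point that differs from a periodic point at finitely many sites. Next, in Lemma \ref{pin}, and hence in Theorem \ref{tssm} and Lemma \ref{contract}, we may replace $f(r)$ by the largest difference $\theta(r)\leq f(r)$ between two local probabilities compared in the proof of Lemma \ref{pin}. This number is computable. So one can search for an $r$ with $|\A|N\theta(r)<1$, and then compute the remaining data. None of this depends on $\epsilon$.
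\end{rem}

\end{document}
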